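# Optimal nonparametric regression with filtered covariates: minimax rates for stochastic volatility models

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a continuous-time stochastic volatility model, the risk premium, the drift of volatility, the volatility of volatility and the leverage effect are regression functions of the spot variance. This covariate has to be generated from prices. We determine the pointwise minimax rates of all four functions up to constants. The result holds for every Hölder smoothness, every polynomial relation between time span and sampling frequency, and every bounded level of microstructure noise. Each rate is the sum of a classical term and a resolution term that no estimator can avoid. We obtain a necessary and sufficient condition for the generated covariate to give the same rate as the true one. We also obtain the optimal rate for the volatility-of-volatility function, which had been left open.

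## 1. Introduction

Many regression functions have an argument that must itself be estimated. Mammen, Rothe and Schienle (2012) derived a general expansion for the effect of such a generated covariate on the local linear estimator, assuming that its error is small relative to the bandwidth. Results of this kind give sufficient conditions for one estimator to behave like an oracle that sees the covariate. They do not say whether the conditions are necessary, or what can be achieved when they fail.

This paper answers both questions for one of the applications that motivate their theory, the stochastic volatility model [Kanaya and Kristensen (2016)]. Prices are observed with step $\Delta$ over a span $T$, with noise of size $\omega$. The spot variance can then be filtered with an error of order $\ell\asymp(\Delta+\omega\sqrt\Delta)^{1/4}$. We show that the minimax rate for an $s$-smooth coefficient function is

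$$
r_n=N^{-s/(2s+1)}+\Bigg(\frac{\ell}{\sqrt{\log(e+N\ell^{2s+1})}}\Bigg)^{s}.\tag{1.1}
$$

Here $N=T$ for the two drift functions, and $N=T/\ell^2$ for the volatility of volatility and the leverage.

The first-stage error thus enters only through its $s$th power. The first term is attainable exactly when $\ell$ is at most of the order of the ideal bandwidth $N^{-1/(2s+1)}$. Beyond that point, a longer span improves the rate only logarithmically.

Our estimator uses the generated covariate only as an instrument. For the lower bound, we show that the prices are an exact randomization of a Gaussian experiment. We then compare two models that differ in the sign of a rapidly oscillating perturbation. The log-likelihood is analytic in the amplitude of the perturbation, and its odd Taylor coefficients are exponentially small.

Two-step estimators for this model were studied by Renò (2006), Comte, Genon-Catalot and Rozenholc (2010), Bandi and Renò (2012, 2018) and Kanaya and Kristensen (2016). The closest work is Comte et al. (2010), who bound an empirical $L^2$ risk without leverage or noise. They attain the oracle rate for the drift when sampling is fast enough, and they state that the minimax rate for the volatility of volatility is unknown. The lower bounds for such models that we know of concern finite-dimensional parameters [Hoffmann (2002), Chong et al. (2024)] or a directly observed diffusion [Hoffmann (1999, 2001)]. Related upper bounds are given by Schmisser (2011) for noisy diffusions and by Wu et al. (2026) for estimated covariates in i.i.d. data.

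Several of our tools have a history. The estimator combines pre-averaging [Jacod et al. (2009)], extrapolation over horizons [Stanton (1997)] and deconvolution kernels [Fan and Truong (1993)]. The lower bound borrows the following ideas:

- high-frequency perturbations from deconvolution theory [Butucea and Tsybakov (2008)];
- simulation from coins [Keane and O'Brien (1994), Beskos, Papaspiliopoulos and Roberts (2006)];
- coupling by feedback [Hairer, Mattingly and Scheutzow (2011)];
- truncation of a zero-free partition function [Barvinok (2016)].

Section 2 describes the model and the estimator, and Section 3 gives examples. Section 4 states the main results, which Section 5 applies to the examples. Section 6 concludes. The proofs are in the Appendix.

## 2. Nonparametric regression with filtered covariates

The log price $X$ and its spot variance $V\ge0$ satisfy

$$
dX_t=\mu(V_t)\,dt+\sqrt{V_t}\,dB_t,\qquad dV_t=b(V_t)\,dt+\sigma(V_t)\,dW_t .\tag{2.1}
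$$

Here $dB_t=\rho(V_t)\,dW_t+\sqrt{1-\rho(V_t)^2}\,dW_t^\perp$, and $(W,W^\perp)$ is a Brownian motion on a filtered probability space. We observe

$$
\tilde X_t=X_t+\omega\epsilon_t,\qquad t=0,\Delta,\dots,n\Delta=T .
$$

The $\epsilon_t$ are i.i.d., centered and independent of the filtration. Their law is unknown. The scale $\omega\in[0,1]$ is known and may be zero.

The leverage function is $\lambda(v)=\sqrt v\,\sigma(v)\rho(v)$, so that $d\langle X,V\rangle_t=\lambda(V_t)\,dt$. The aim is to estimate $m(x)$ at a fixed point $x>0$, where $m$ is one of $\mu,b,\sigma^2,\lambda$. Put

$$
M=\max\{1,\lceil\omega/\sqrt\Delta\rceil\},\quad \delta=4M\Delta,\quad \ell=\delta^{1/4},\quad k=\lceil\delta^{-1/2}\rceil,\quad \tau=k\delta .
$$

Thus $\delta\asymp\Delta+\omega\sqrt\Delta$ is the effective sampling step, and $\tau\asymp\ell^2$. Let $N=T$ for $m\in\{\mu,b\}$ and $N=T/\ell^2$ for $m\in\{\sigma^2,\lambda\}$. Write the smoothness as $s=q+\alpha$, with $q\ge0$ an integer and $0<\alpha\le1$. For a bandwidth $h$, put $L=\max\{1,\ell^2/h^2\}$.

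*The generated covariate.* For multiples $t$ and $d>0$ of $\delta$, define the four local averages

$$
\bar X^d_{j,t}=\frac1M\sum_{i=(j-1)M+1}^{jM}\tilde X_{t+id/(4M)},\qquad j=1,\dots,4,
$$

and put

$$
\xi^d_t=\frac4d(\bar X^d_{3,t}-\bar X^d_{1,t})(\bar X^d_{4,t}-\bar X^d_{2,t}),\qquad \zeta^d_t=\frac2d(\bar X^d_{3,t}-\bar X^d_{1,t}).
$$

These are noisy proxies for $V_t$ and $\mu(V_t)$. The generated covariate is $\hat V_t=k^{-1}\sum_{i=1}^k\xi^\delta_{t-i\delta}$.

*Responses and regressors.* Let $\vartheta$ be a multiple of $d$, and let $y,y'$ run over the multiples of $d$ in $[0,2\vartheta)$. Put $e_y=-1$ for $y<\vartheta$ and $e_y=1$ otherwise. Define

$$
H^\mu_t=\bar X^d_{1,t+\vartheta}-\bar X^d_{1,t},\qquad H^b_t=\frac d\vartheta\sum_ye_y\xi^d_{t+y},
$$

$$
H^{\sigma^2}_t=\frac{3d^2}{2\vartheta^2}\sum_{y\ne y'}e_ye_{y'}\xi^d_{t+y}\xi^d_{t+y'},\qquad H^\lambda_t=\frac{d^2}{\vartheta}\sum_{y\ne y'}e_{y'}\zeta^d_{t+y}\xi^d_{t+y'} .
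$$

We remove their biases by extrapolation in $(\vartheta,d)$. Let $R=4q+14$, and let $p_i,p_i'$ solve the Vandermonde systems

$$
\sum_{i=1}^Rp_i\,i^{\,j-2}=\mathbb I\{j=3\},\qquad\sum_{i=1}^Rp_i'\,i^{\,j}=\mathbb I\{j=0\},\qquad 0\le j<R .
$$

For a large constant $C_*$, let $\theta$ be the largest multiple of $R!\,\delta$ not exceeding $\ell^2e^{-C_*L}$. Set

$$
Y_t=\frac1\theta\sum_{i,i'}p_ip'_{i'}H^m_t(i\theta,i'\delta),\qquad Z_{j,t}=\sum_ip_i'\prod_{l=0}^{j-1}\big(\xi^{i\delta}_{t+li\delta}-x\big),\quad 0\le j\le q .
$$

These use only data after time $t$. They are nearly unbiased for $m(V_t)$ and $(V_t-x)^j$.

*The estimator.* Let $\kappa$ be smooth, even, supported in $[-1,1]$ and equal to one near zero. Put

$$
\tilde K(u)=\frac1{2\pi}\int e^{iuy}\kappa(y)\,e^{\hat\gamma Ly^2/2}\,dy,\qquad w_i(v)=\frac1h\tilde K^{(i)}\Big(\frac{v-x}h\Big).
$$

Write $K$ for the kernel obtained with $\hat\gamma=0$, and $K_h=K(\cdot/h)/h$. If $h\ge\ell$, take $\hat\gamma=0$. Otherwise let $\hat\gamma$ be the nonnegative multiple of $1/L$ closest to

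$$
\frac{\sum_tK_\ell(\hat V_t-x)(\hat V_{t+2\tau}-\hat V_{t+\tau})^2}{2\ell^2\sum_tK_\ell(\hat V_t-x)} .\tag{2.2}
$$

Sums over $t$ run over the multiples of $\delta$ in $[\tau,T-3R\tau]$. The estimator is $\hat m=\hat m_0$, where

$$
\sum_tw_i(\hat V_t)\Big(Y_t-\sum_{j=0}^q\hat m_jZ_{j,t}\Big)=0,\qquad i=0,\dots,q .\tag{2.3}
$$

We put $\hat m=0$ if (2.2) is undefined or (2.3) is singular.

## 3. Motivating examples

### 3.1. Volatility dynamics

The function $b$ describes how volatility reverts to its mean. If $V$ were observed continuously, $b(x)$ could be estimated at the oracle rate $T^{-s/(2s+1)}$. The question is how often prices must be sampled for this rate to survive.

### 3.2. Volatility in mean

The function $\mu$ is the regression of returns on the current variance. It is the continuous-time counterpart of the risk premium in a GARCH-in-mean model. It has the same oracle rate as $b$.

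### 3.3. Volatility of volatility and leverage

The functions $\sigma^2$ and $\lambda$ can be learned over a fixed span. For a parametric $\sigma$ and noise-free prices, the optimal rate is $n^{-1/4}$ [Hoffmann (2002)]. The question is what replaces this rate in the nonparametric model.

## 4. Asymptotic properties

### 4.1. Assumptions

Fix constants $s>0$, $A\ge2/x$ and $A'>0$. Let $I=[x-1/A,\,x+1/A]$, and let $I'$ be the middle half of $I$.

**Assumption 1 (Growth).** The coefficients are measurable, and $|\mu(v)|+|b(v)|+|\sigma(v)|\le A(1+v)$. Moreover, $\|V_t\|_p+\|\epsilon_0\|_p\le Ap$ for all $t\le T$ and $p\ge1$.

**Assumption 2 (Local smoothness).** On $I$ we have $\sigma\ge1/A$. The functions $\mu,b,\sigma,\rho$ have $C^{q,\alpha}(I)$ norms at most $A$.

Let $\mathcal P$ be the class of models satisfying these two assumptions. Neither stationarity nor mixing is required. For large $A$ the class contains any given stationary Heston model.

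**Assumption 3 (Sampling).** As $n\to\infty$, we have $\Delta\to0$, $N\to\infty$ and $1\le T\le\delta^{-A'}$.

The role of the design density is played by the occupation density $f_T(v)=\Lambda_T(v)/(T\sigma^2(v))$, where $\Lambda_T$ is the local time of $V$. As in Hoffmann (2001), errors are measured on the event that $f_T(x)$ is not small.

### 4.2. The minimax rate

Put $\Theta=N\ell^{2s+1}$. For a small constant $c_*>0$, choose

$$
h=N^{-1/(2s+1)}\ \text{ if }\Theta\le1,\qquad h=\ell\big/\sqrt{\max\{1,c_*\log\Theta\}}\ \text{ if }\Theta>1 .\tag{4.1}
$$

Then $h^s\asymp r_n$.

**Theorem 1.** *Suppose Assumption 3 holds, and let $m$ be any of $\mu,b,\sigma^2,\lambda$.*

*(a) Let $h$ be given by (4.1). For all $\nu,\varepsilon>0$ there is a constant $C$ such that*

$$
\limsup_{n}\ \sup_{P\in\mathcal P}P\big(|\hat m-m(x)|>Cr_n,\ f_T(x)\ge\nu\big)\le\varepsilon .
$$

*(b) If $A$ is large enough, there are $c,\nu>0$ such that*

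$$
\liminf_n\ \inf_{\tilde m}\ \sup_{P\in\mathcal P}P\big(|\tilde m-m(x)|>cr_n,\ f_T(x)\ge\nu\big)\ge\frac14,
$$

*where the infimum is over all estimators. This already holds for stationary $V$ and standard normal noise. For $m\in\{\mu,b,\sigma^2\}$, it holds even if $\rho=0$ and the other two of these functions are known.*

The next result shows that, for the drift functions, the generation step has no first-order effect once $\ell=o(h)$. Let $\bar m$ be $m$ times a fixed smooth cutoff that equals one on $I'$ and vanishes outside $I$.

**Theorem 2.** *Suppose Assumptions 1–3 hold and $m\in\{\mu,b\}$. Let $h\to0$, $\ell/h\to0$ and $Th^{2q+1}\to\infty$. Then, for each $\nu>0$, on $\{f_T(x)\ge\nu\}$,*

$$
\hat m-m(x)=\frac{\int_0^TK_h(V_t-x)\,d\mathcal M_t}{Tf_T(x)}+\int K_h(v-x)\big(\bar m(v)-m(x)\big)dv+o_P\big(h^s+(Th)^{-1/2}\big).
$$

*Here $d\mathcal M_t=\sqrt{V_t}\,dB_t$ if $m=\mu$, and $d\mathcal M_t=\sigma(V_t)\,dW_t$ if $m=b$.*

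The two leading terms are those of a local polynomial estimator with equivalent kernel $K$, computed from continuous records of both $X$ and $V$.

## 5. Examples revisited

### 5.1. Volatility dynamics and volatility in mean

**Corollary 1.** *In the setting of Theorem 1(b), the oracle rate $T^{-s/(2s+1)}$ is attainable for $b$, or for $\mu$, if and only if*

$$
\Delta+\omega\sqrt\Delta=O\big(T^{-4/(2s+1)}\big).
$$

For $s=2$ and noise-free prices, the condition is $\Delta=O(T^{-4/5})$. The bound of Comte et al. (2010) on the root risk contains a term of order at least $\Delta^{1/4}$ for every $s$. For $s=2$, it yields the oracle rate only when $\Delta=O(T^{-8/5})$.

### 5.2. Volatility of volatility and leverage

**Corollary 2.** *In the setting of Theorem 1(b), let $T$ be fixed and $m\in\{\sigma^2,\lambda\}$. The minimax rate is as follows.*

| | $s\ge1/2$ | $s<1/2$ |
|---|---|---|
| no noise | $n^{-s/(4s+2)}$ | $(n^{1/2}\log n)^{-s/2}$ |
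| fixed $\omega>0$ | $n^{-s/(8s+4)}$ | $(n^{1/4}\log n)^{-s/2}$ |

As $s\to\infty$, the noise-free exponent tends to the parametric value $1/4$.

## 6. Conclusions

In the stochastic volatility model, the first-stage error sets the finest scale at which a regression function can be resolved. Above that scale its bias can be removed to every order. Below it, only a logarithmic gain is possible. Our results concern one volatility factor, continuous paths, pointwise loss and known smoothness. We have not treated jumps, several factors or adaptation.

## Appendix: Proofs

Throughout, $n$ is large, and $C,c$ are positive constants that depend neither on $n$ nor on $P\in\mathcal P$.

### A.1. Proof of Theorem 1(a)

Let $\mathcal F_t$ be the filtration enlarged by the noise up to time $t$. Write $E_t$ for the conditional expectation and $\|\cdot\|_t$ for the conditional $L^p$ norm, with $p$ fixed but arbitrary. When conditioning at time $t$, the sign $\lesssim$ allows a factor $C(1+V_t)^C$.

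Put $\mathbb A=(\delta/T)\sum_t$. If $\Xi_t$ is $\mathcal F_{t+C\tau}$-measurable and $E_t\Xi_t=0$, then terms more than $C\tau$ apart are orthogonal. Hence

$$
E(\mathbb A\,\Xi_t)^2\le C(\tau/T)\,\mathbb A\,E\Xi_t^2 .\tag{A.1}
$$

For $d\le R\delta$ we can write

$$
\xi_t^d=\frac{(z_1+n_1)(z_2+n_2)}d,\qquad\zeta^d_t=\frac{z_1+n_1}d,\qquad z_i=\int_t^{t+d}g_i\Big(\frac{u-t}d\Big)dX_u .
$$

The functions $g_i:[0,1]\to[0,2]$ do not depend on $d$, and $\int g_1=\int g_1g_2=1$. The noise averages $n_1,n_2$ are centered and independent of each other, of $\mathcal F_t$ and of $(X,V)$. They satisfy $\|n_i\|_p\le C\omega/\sqrt M\le C\sqrt\delta$.

Linear growth and the Burkholder–Davis–Gundy inequality give, for $y\le1$,

$$
\Big\|\sup_{u\le y}|V_{t+u}-V_t|\Big\|_t\lesssim\sqrt y,\qquad |E_tV_{t+y}-V_t|\lesssim y,
$$

$$
\|\xi^d_t\|_t+\sqrt\delta\,\|\zeta^d_t\|_t+|E_t\zeta^d_t|\lesssim1,\qquad|E_t\xi^d_t-V_t|\lesssim\sqrt\delta .
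$$

For $\vartheta\asymp\theta$, Burkholder's inequality now gives $\|H^\mu_t\|_t+\|d\sum_y\zeta^d_{t+y}\|_t\lesssim\sqrt\theta$ and $\|H_t^b\|_t\lesssim\sqrt{\delta/\theta}$. Also $|E_tH^b_t|\lesssim\sqrt\delta$. Writing the double sums as products minus their diagonals, we get $\|H_t^{\sigma^2}\|_t\lesssim\delta/\theta$ and $\|H^\lambda_t\|_t\lesssim\sqrt\delta$. Therefore

$$
E_tY_t^2\lesssim\frac{e^{CL}\,T}{N\ell^2},\qquad|E_tY_t|\lesssim e^{CL},\qquad\|Z_{j,t}\|_t\lesssim1 .\tag{A.2}
$$

Take $C_*\ge1+2C_1/s$, with $C_1$ from Lemma 3 below. Then

$$
e^{C_1L}\theta^{s/2}\le\ell^se^{-sL/2}\le h^s .\tag{A.3}
$$

Next take $c_*$ small. If $L>1$, then $h<\ell$ and $e^L=\Theta^{c_*}\le\delta^{-c_*(A'+1)}$. So Lemma 1 applies, and for the finitely many constants $C,c$ that occur below,

$$
e^{CL}h^c\to0,\qquad e^{CL}(Nh)^{-1/2}=O(h^s).\tag{A.4}
$$

The second relation uses $(Nh)^{-1/2}h^{-s}=L^{(2s+1)/4}\Theta^{-1/2}$ for $\Theta>1$.

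If $h<\ell$, suppose for now that $\hat\gamma$ is deterministic with $|\hat\gamma-\gamma|\le1/L$, where $\gamma$ is defined in Lemma 2. Put $m_j=m^{(j)}(x)/j!$ and

$$
\varphi(u)=h^{-s}\Big(\bar m(x+hu)-\sum_jm_j(hu)^j\Big),\qquad\mathcal E_t=Y_t-\sum_jm_jZ_{j,t}.
$$

By Lemma 1 and (A.2),

$$
\Big|E_t\mathcal E_t-h^s\varphi\Big(\frac{V_t-x}h\Big)\Big|\le C\theta^{s/2}+Ce^{CL}(1+V_t)^C\,\mathbb I\{V_t\notin I'\}.
$$

The indicator is at most $Ch^{s+1}(|V_t-x|/h)^{s+1}$. Thus Lemma 3 and (A.4) give

$$
\mathbb A\,w_i(\hat V_t)E_t\mathcal E_t=h^sf_T(x)\int\varphi K_*^{(i)}+O_P(e^{C_1L}\theta^{s/2})+o_P(h^s).\tag{A.5}
$$

By (A.1), (A.2) and Lemma 3,

$$
\mathbb A\,w_i(\hat V_t)(\mathcal E_t-E_t\mathcal E_t)=O_P\big(e^{CL}(Nh)^{-1/2}\big).
$$

Together with (A.3) and (A.4), this shows that $\mathbb A\,w_i(\hat V_t)\mathcal E_t=O_P(h^s)$.

The same argument applies to $Z_{j,t}$, with $u^j$ in place of $\varphi$. Since $j\le q<s$, it gives

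$$
\hat\Gamma_{ij}:=\mathbb A\,w_i(\hat V_t)Z_{j,t}h^{-j}=f_T(x)\int u^jK_*^{(i)}(u)\,du+o_P(1).\tag{A.6}
$$

The matrix of integrals is bounded and triangular, with diagonal $(-1)^ii!$. So $\hat\Gamma^{-1}=O_P(1)$ on $\{f_T(x)\ge\nu\}$. By (2.3), $\hat m-m(x)$ is the first coordinate of $\hat\Gamma^{-1}(\mathbb A\,w_i(\hat V_t)\mathcal E_t)_i$. It is therefore $O_P(h^s)$, uniformly over $\mathcal P$.

It remains to treat the random $\hat\gamma$. Put $\Upsilon_t=(\hat V_{t+2\tau}-\hat V_{t+\tau})^2/(2\ell^2)$. Lemma 2, applied on two consecutive windows, gives $\|\Upsilon_t\|_t\lesssim1$ and $|E_t\Upsilon_t-\gamma|\lesssim(\ell+|V_t-x|)^{\alpha/2}$. By (A.1) and Lemma 3 with bandwidth $\ell$, the ratio (2.2) equals $\gamma+O_P(\ell^c)$ on $\{f_T(x)\ge\nu\}$. Outside an event of vanishing probability, $\hat\gamma$ is then one of at most three deterministic values within $1/L$ of $\gamma$. A union bound completes the proof. ∎

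**Lemma 1.** *Suppose $\delta^{(1+\alpha)/(2+\alpha)}\le\theta\le\sqrt\delta$. Then, on $\{V_t\in I'\}$,*

$$
|E_tY_t-m(V_t)|+|E_tZ_{j,t}-(V_t-x)^j|\le C\theta^{s/2}.
$$

*Proof.* Shift time so that $t=0$, and let $V_0=v\in I'$. In this proof $O(\cdot)$ refers to all the norms $\|\cdot\|_0$.

Let $\tilde\mu,\tilde b,\tilde\sigma^2,\tilde\lambda$ be the Taylor polynomials of degree $q$ at $v$, and let $\mathcal R$ be any of the four remainders. For $u,u'\in I$,

$$
|\mathcal R(u)-\mathcal R(u')|\le C|u-u'|^\alpha(|u-v|+|u'-v|)^q .
$$

The probability that $V$ leaves $I$ before time $C\theta$ is smaller than every power of $\delta$. Hence, for $y\le u\le y+d\le C\theta$,

$$
\mathcal R(V_u)=O(\theta^{s/2}),\qquad\mathcal R(V_u)-\mathcal R(V_y)=O(\delta^{\alpha/2}\theta^{q/2}).\tag{A.7}
$$

Consider the running integrals $z_1,z_2$ on $[y,y+d]$. At time $y+ud$, the process $(z_1,z_2,V)$ has generator

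$$
\mathcal A_u=\mu\,\partial+\tfrac12V\partial^2+\lambda\,\partial\,\partial_V+b\,\partial_V+\tfrac12\sigma^2\partial_V^2,\qquad\partial=g_1(u)\partial_{z_1}+g_2(u)\partial_{z_2}.
$$

Let $\tilde{\mathcal A}_u$ be the same operator with the Taylor polynomials as coefficients. It maps polynomials to polynomials. For a polynomial $F$, repeated use of Itô's formula shows that the $E_y$-expectation of $F$ at time $y+d$ is

$$
\sum_{j\le q+3}d^j\!\!\int_{0<u_j<\dots<u_1<1}\!\!\!\!\tilde{\mathcal A}_{u_j}\cdots\tilde{\mathcal A}_{u_1}F(0,0,V_y)+d\int_0^1E_y\big[(\mathcal A_u-\tilde{\mathcal A}_u)F\big]du+O(d^2\theta^{s/2}).
$$

The middle term is evaluated along the process, and it is $O(d\theta^{s/2})$.

For $F=z_1z_2f(V)$ it is smaller. The coefficient of $\partial^2$ has no remainder, so $(\mathcal A_u-\tilde{\mathcal A}_u)F$ is a sum of terms $z_i\mathcal R(V)f_1(V)$ and $z_1z_2\mathcal R(V)f_1(V)$ with polynomials $f_1$. In terms of the first kind, freeze $\mathcal Rf_1$ at time $y$ and use (A.7) and $E_yz_i=O(\delta)$. This bounds the conditional expectation of every term by $O(\delta^{(1+\alpha)/2}\theta^{q/2})=O(\theta^{1+s/2})$.

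For a polynomial $f$ and $y,y'\le C\theta$ we conclude that

$$
\begin{aligned}
E_yf(V_{y+y'})&=P_{y'}f(V_y)+O(\theta^{1+s/2}),\\
E_y[\xi^d_yf(V_{y+d})]&=\Pi_df(V_y)+O(\theta^{1+s/2}),\\
E_y[\zeta^d_yf(V_{y+d})]&=\Pi_d'f(V_y)+O(\theta^{s/2}).
\end{aligned}
$$

The leading terms are polynomials in $V_y$ and the subscript. Their degrees in the subscript are at most $q+3$, $q+2$ and $q+2$. Moreover,

$$
P_yf=f+y(\tilde bf'+\tfrac12\tilde\sigma^2f'')+\cdots,\qquad\Pi_0f(u)=uf(u),\qquad\Pi'_0f=\tilde\mu f+\tilde\lambda f' .
$$

Successive conditioning gives the claim for $Z_{j,0}$, because the weights $p_i'$ extract the value at $d=0$. It also gives

$$
E_0H^m_0(\vartheta,d)=\vartheta^{-2}Q(\vartheta,d)+O(\theta^{1+s/2})
$$

for a polynomial $Q$ of degree less than $R$. Indeed, the lattice sums $d\sum_y$ and $d^2\sum_{y<y'}$ of a polynomial, over a range where the signs are constant, are polynomials in $(\vartheta,d)$. At $d=0$ they reduce to the corresponding integrals. For the error in $H^\lambda$ we use $\theta\zeta^d_y=O(1)$.

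The weights $p_ip'_{i'}$ extract the coefficient of $\vartheta^3d^0$ in $Q$. It remains to check that this coefficient is $m(v)$, which is immediate for $m=\mu$. At $d=0$, the polynomials for $E_0\xi_y$, $E_0\xi_y\xi_{y'}$ and $E_0\zeta_y\xi_{y'}$ begin with

$$
v+yb(v),\qquad v^2+(y+y')vb(v)+(y\wedge y')\sigma^2(v),\qquad v\mu(v)+\lambda(v)\mathbb I\{y<y'\}.
$$

The other three cases now follow from $\int e_y\,dy=0$, $\int ye_y\,dy=\vartheta^2$ and $\iint e_ye_{y'}(y\wedge y')\,dy\,dy'=2\vartheta^3/3$. ∎

**Lemma 2.** *Let $t'=t-\tau$ and $v=V_{t'}$. There is an $\mathcal F_t$-measurable centered pair $(D_1,D_2)$, independent of $\mathcal F_{t'}$ and with a law not depending on $t$, such that $\|D_i\|_p\le C\ell$ and*

$$
\|V_t-v-D_1\|_{t'}+\|\hat V_t-v-D_2\|_{t'}\lesssim\ell\,(\ell+|v-x|)^{\alpha/2}.
$$

*The variable $D=(D_2-D_1)/\ell$ is a sum of $k$ independent centered variables with $L^p$ norms at most $Ck^{-1/2}$. Its variance $\gamma$ satisfies $\operatorname{Var}D_2=\ell^2\gamma+O(\ell^4)$.*

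*Proof.* Let $\xi^0_u$ be $\xi^\delta_u$ computed with $\sqrt x\,(\rho(x)W+\sqrt{1-\rho(x)^2}\,W^\perp)$ in place of $X$. Then $E_u\xi^0_u=x$. Put

$$
D_1=\sigma(x)(W_t-W_{t'}),\qquad D_2=\frac1k\sum_{i=1}^k\big[\sigma(x)(W_{t-i\delta}-W_{t'})+\xi^0_{t-i\delta}-x\big].
$$

At any state $u$, the diffusion coefficients in (2.1) differ from their values at $x$ by at most $C|u-x|^{\alpha/2}(1+u)$. This gives the approximation of $V$ throughout $[t',t]$. It also gives $\|\xi^\delta_u-\xi^0_u\|_{t'}\lesssim(\ell+|v-x|)^{\alpha/2}$ on that interval. Burkholder's inequality for the centered differences, together with $|E_u\xi^\delta_u-V_u|\lesssim\ell^2$, yields the approximation of $\hat V_t$.

The remaining claims follow by grouping the terms by intervals of length $\delta$ and noting that $\xi^0_u$ is uncorrelated with $W$. ∎

**Lemma 3.** *Let $h\to0$ and $L\le\log(1/\delta)$. Let $\hat\gamma=0$ if $h\ge\ell$, and otherwise let $\hat\gamma\ge0$ be deterministic with $|\hat\gamma-\gamma|\le1/L$.*

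*(i) The functions $K_*(u)=E\tilde K(u+\ell D/h)$ have integral one and are bounded in the Schwartz space.*

*(ii) There is a constant $C_1$, not depending on $p$ or $C_*$, such that for $l=1,2$,*

$$
\mathbb A\,E\big[|w_i(\hat V_t)|^l(1+|V_t-x|/h)^p\big]\le Ce^{lC_1L}h^{1-l}.
$$

*(iii) If $|\varphi(0)|\le C$ and $|\varphi(u)-\varphi(u')|\le C|u-u'|^\alpha(1+|u|+|u'|)^q$, then*

$$
E\Big|\mathbb A\,w_i(\hat V_t)\varphi\Big(\frac{V_t-x}h\Big)-f_T(x)\int\varphi K_*^{(i)}\Big|\le Ce^{CL}h^c .
$$

*Proof.* (i) The Fourier transform of $K_*$ is $\kappa(y)e^{\hat\gamma Ly^2/2}Ee^{iy\ell D/h}$. It suffices to bound its derivatives, which is immediate for $h\ge\ell$. For $|y|\le\sqrt L$, Taylor expansion of the $k$ factors shows that $\log Ee^{iyD}+\gamma y^2/2$ and each of its derivatives are $O(k^{-1/2}(1+|y|)^3)$. This covers the case $h<\ell$.

(ii) Tanaka's formula and Assumption 1 give $E\Lambda_T(v)\le CT$. So $Ef_T(v)\le C$ on $I$. Define the envelope

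$$
\Omega(v)=h^{-1}(1+|v-x|/h)^{-4}(1+v)^C .
$$

Outside $I$ it is at most $Ch^3(1+v)^C$. The occupation formula thus gives $\int_0^TE\Omega(V_t)\,dt\le CT$. Since $\sqrt\delta=o(h)$, we have $\Omega(V_t)\le CE_t\Omega(V_{t+y})$ for $y\le\delta$ and $V_t\in I$. Hence $\mathbb A\,E\Omega(V_{t-\tau})\le C$.

For every $p$ we have $|\tilde K^{(i)}(u)|\le CL^pe^{\hat\gamma L/2}(1+|u|)^{-p}$. In the notation of Lemma 2, the variables $(V_t-v)/h$, $(\hat V_t-v)/h$ and $D_j/h$ have conditional norms $\lesssim\sqrt L$. Now use $(1+|u+u'|)^{\pm1}\le(1+|u|)^{\pm1}(1+|u'|)$ with $u=(v-x)/h$. It shows that the $E_{t'}$-expectation of the variable in (ii) is at most $Ce^{lC_1L}h^{1-l}\Omega(v)$, with $C_1=1+\sup\gamma$. This proves (ii).

(iii) We make four approximations, using the envelope argument from (ii) in each.

First replace $(V_t,\hat V_t)$ by $(v+D_1,v+D_2)$. By Lemma 2, the $L^1$ error is at most $Ce^{CL}h^{\alpha^2/2}$.

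Second, replace each summand by its $E_{t'}$-expectation $\Psi(V_{t'})$, where

$$
\Psi(v)=E\big[w_i(v+D_2)\,\varphi((v+D_1-x)/h)\big].
$$

By (A.1), the mean squared error is at most $Ce^{CL}\tau/(Th)\le Ce^{CL}h$.

Third, replace the sum by $T^{-1}\int_0^T\Psi(V_t)\,dt$. The error, including the omitted ends, is at most $Ce^{CL}((\sqrt\delta/h)^\alpha+\tau/h)$.

Fourth, subtract Tanaka's formulas at $v\in I$ and at $x$. The expected time spent between these levels is at most $CT|v-x|$, so $E|\Lambda_T(v)-\Lambda_T(x)|\le CT|v-x|^{1/2}$. Hence $E|f_T(v)-f_T(x)|\le C|v-x|^{\alpha/2}$. By the occupation formula, the time average differs from $f_T(x)\int\Psi$ by at most $Ce^{CL}h^{\alpha/2}$ in $L^1$.

Finally, a change of variables gives $\int\Psi=\int\varphi K_*^{(i)}$. ∎

### A.2. Proof of Theorem 1(b)

**Step 1: The hypotheses.** Put $r_0=\lceil5(A'+1)/s\rceil$. Let $\psi(u)=\int e^{iyu}\hat\psi(y)\,dy$, where $\hat\psi$ is a smooth even probability density supported in $\{||y|-1|\le1/(2r_0)\}$. Then $\psi(0)=1$, $\psi'(0)=0$ and $\psi''(0)<0$.

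Let $\beta$ be a large constant and $\kappa_0$ a small one. With $\Phi$ the standard normal distribution function, put $G(u)=x(1+\kappa_0(\Phi(u)-\frac12))$. Let $\varrho=1/2$ if $m=\lambda$, and $\varrho=0$ otherwise.

For a parameter $z$, define functions $\phi,f,g$ as follows.

- If $m=\mu$, put $\phi(u)=u$, $f=0$ and $g(u)=zh^s\psi(u/h)$.
- If $m=b$, put $\phi(u)=u$, $f(u)=zh^s\psi(u/h)$ and $g=0$.
- If $m\in\{\sigma^2,\lambda\}$, put
$$
\phi(u)=u+zh^{s+1}\psi'(u/h),\qquad f=\beta u+\frac{\phi\,(\phi'^2-1-2\beta)-\phi''}{2\phi'},\qquad g=-\varrho f .
$$

The scale $h\to0$ is chosen below. For $z\in[-1,1]$, let $W,W',W'',W^\circ$ be independent Brownian motions, and let $U$ be the stationary solution of $dU=(f(U)-\beta U)\,dt+dW$. Put $S=\phi(U)$, $V=G(S)$ and

$$
dB'=\varrho\,(f(U)\,dt+dW)+\sqrt{1-\varrho^2}\,dW',\qquad dB''=g(U)\,dt+dW'',
$$

$$
X=\sqrt{x/8}\,(B'+B'')+X^\circ,\qquad dX^\circ=\sqrt{V-x/4}\,dW^\circ .
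$$

The noise is standard normal. Call this model $P_z$. Since $G''(u)=-uG'(u)$, its coefficients are

$$
\mu(V)=\sqrt{x/8}\,(\varrho f+g)(U),\qquad\sigma(V)=G'(S)\phi'(U),\qquad\lambda=\varrho\sqrt{x/8}\,\sigma,
$$

$$
b(V)=G'(S)\big[-(\beta+\tfrac12)S+f(S)\,\mathbb I\{m=b\}\big].
$$

The functions $h^s\psi(\cdot/h)$ and $\phi'\circ\phi^{-1}$ are bounded in $C^{q,\alpha}$, uniformly in $h$. So $P_z\in\mathcal P$ for large $A$. The values of $m(x)$ under $P_z$ and $P_{z'}$ differ by at least $c|z-z'|h^s$.

The stationary density $\pi_z$ of $U$ is proportional to $e^{-\beta u^2+2F(u)}$, where $F(u)=\int_0^uf$ tends to zero uniformly. The occupation density of $U$ at zero has mean $\pi_z(0)$. By the spectral theorem, the time average of a centered function $\varphi$ has variance at most

$$
\frac4T\int\Big(\int_{-\infty}^u\varphi\,\pi_z\Big)^2\frac{du}{\pi_z(u)} .
$$

Letting $\varphi$ tend to the centered point mass at zero bounds the variance of the occupation density by $C\pi_z(0)^2/(\beta T)$, with an absolute constant $C$. For large $\beta$ and small $\nu$ we therefore have $P_z(f_T(x)\ge\nu)\ge0.9$.

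By Le Cam's two-point bound, it suffices to find $h$ with $h^s\asymp r_n$ and constants $z\ne z'$ such that the two laws of the prices have total variation distance at most $1/5$. In bounding this distance we may increase $T$ by $O(\tau)$, so that all blocks below are complete. We may also pass to subsequences.

**Step 2: Reduction to a Gaussian experiment.** On an interval $[t_0,t_0+M\Delta]$, consider the vector with coordinates

$$
X^\circ_{t_0+i\Delta}-X^\circ_{t_0}+\omega\epsilon_{t_0+i\Delta}\mathbb I\{i<M\},\qquad i=1,\dots,M .
$$

Given $(U,B',B'')$, these vectors are independent over consecutive intervals. Each is centered normal with covariance $\Sigma_0+\kappa_0x\int\Phi(S_t)u_tu_t^\top dt$, where

$$
u_t=(\mathbb I\{t\le t_0+i\Delta\})_{i\le M},\qquad\Sigma_0=x\big(\tfrac34-\tfrac{\kappa_0}2\big)\int u_tu_t^\top dt+\omega^2\operatorname{diag}(1,\dots,1,0).
$$

Let $\bar u$ be the time average of $u_t$. For any vector $y$, Jensen's inequality gives $(y^\top\bar u)^2\le Cy^\top\Sigma_0y/(M\Delta)$. The last coordinate of $u_t-\bar u$ vanishes, and $\omega^2\ge(M-1)^2\Delta$. Hence

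$$
\big(y^\top(u_t-\bar u)\big)^2\le(M-1)\sum_{i<M}y_i^2\le\frac{2\,y^\top\Sigma_0y}{M\Delta}.
$$

So $a_t=\sqrt{\kappa_0x}\,\Sigma_0^{-1/2}u_t$ satisfies $\int|a_t|^2dt\le1/16$ if $\kappa_0$ is small. By Lemma 4 below, each vector can be simulated exactly from coins with success probabilities $\Phi(S_t)$. The coins are tossed at random times that are independent of $(U,B',B'')$ and whose law does not depend on $z$.

Let $\mathcal T$ be the list of all these times, together with the multiples of $\delta$. Consider the experiment that observes $\mathcal T$, the path of $B'$, the increments of $B''$ over steps $\Delta$, and

$$
O_t=U_t+\epsilon'_t,\qquad O_t'=S_t-U_t+\epsilon''_t,\qquad t\in\mathcal T,
$$

with independent $N(0,1/2)$ errors. The indicators $\mathbb I\{O_t+O'_t>0\}$ are the required coins. The prices are therefore a randomization of this experiment, by a rule that does not depend on $z$.

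We have $E|\mathcal T|\le CT/\delta$. By Chernoff's bound, with probability tending to one every interval of length $\tau$ contains at most $Ck$ points of $\mathcal T$. From Step 4 on, we condition on such a $\mathcal T$.

**Step 3: The case $\Theta\le1$.** Take $h=N^{-1/(2s+1)}$, and compare $P_z$ with $P_0$. For $m\in\{\mu,b\}$, Girsanov's theorem bounds the Kullback–Leibler divergence between the laws of $(U,B',B'')$ by $Cz^2Th^{2s+1}+o(1)=Cz^2+o(1)$.

Now let $m\in\{\sigma^2,\lambda\}$. The randomization in Step 2 uses only $B'+B''$, which has no drift, and the variables $O_t+O'_t=S_t+N(0,1)$. Under $P_z$,

$$
dS=\big(-\beta S+\tfrac12S(\phi'(U)^2-1)\big)dt+\phi'(U)\,dW .
$$

Define $S^0$ by $S^0_0=S_0$ and

$$
dS^0=-\beta S^0dt+dW+\delta^{-1/2}(S-S^0)\,dt .
$$

The difference $S-S^0$ reverts to zero at rate at least $\delta^{-1/2}$. It is driven by terms with second moments at most $Cz^2h^{2s+1}$. Hence $E(S_t-S^0_t)^2\le Cz^2h^{2s+1}\sqrt\delta$.

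Replacing $S$ by $S^0$ in the normal observations thus costs a divergence of at most $C(T/\delta)z^2h^{2s+1}\sqrt\delta=Cz^2$. The feedback term can be removed by Girsanov's theorem, applied to the component of $W$ orthogonal to $B'+B''$. This costs the same order. Correcting the initial law costs $o(1)$, and the result is the model $P_0$.

In both cases, Pinsker's inequality gives the claim for a small constant $z$.

**Step 4: The likelihood ratio for $\Theta>1$.** Take $L=C_2\log(e+\Theta)$ and $h=\ell/\sqrt L$, with $C_2$ large. Let $E^*$ denote the conditional expectation given $(O,B')$ under $P_0$, and put $\bar U_t=E^*U_t$. Divide $[0,T]$ into $J\asymp T/\ell^2$ blocks $[t_{j-1},t_j]$ of length $C_3\tau$, with $C_3$ from Lemma 5.

Put $\varsigma=\ell^{s+1}$ for $m\in\{\mu,b\}$, and $\varsigma=\ell^s$ otherwise. Then

$$
J\ell\varsigma^2\asymp\Theta,\qquad z_*:=\delta^{s/32}/\varsigma\ge\delta^{-s/5}.
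$$

Let $(O''_i)$ list the variables $\sqrt2\,O'_t$ and the increments of $B''/\sqrt\Delta$. Given $(U,O,B')$, they are independent normal with unit variances. Their means $a_i=a_i(z,U)$ have the form $\sqrt2(\phi(U_t)-U_t)$ or $\Delta^{-1/2}\int g(U_t)\,dt$, and they vanish at $z=0$.

By Girsanov's theorem and Itô's formula for $F(U)$, the likelihood ratio of the data with respect to $P_0$ is $\mathcal Z(z)=E^*e^{\mathcal H(z)}$. Here $E^*$ integrates over $U$ only, and

$$
\mathcal H(z)=\int_0^T\mathcal V(U_t)\,dt+\sum_i\big(a_iO''_i-\tfrac12a_i^2\big)+\mathcal B,
$$

$$
\mathcal V=\beta uf-\tfrac12f'-\tfrac12f^2,\qquad\mathcal B=F(U_0)+F(U_T)-\log\int e^{2F}\pi_0 .
$$

These expressions are analytic for complex $|z|\le2z_*$. Split $\mathcal H=\sum_j\mathcal H_j$ by blocks, assigning the terms of $\mathcal B$ to the first and last block. Let $\Xi_j$ be the supremum of $(1+|U_t|/h)^{-2}$ over block $j$, and put $\Xi_1=\Xi_J=1$.

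Up to the factor $C|z|(1+|u|/h)^{-2}$, the functions $\phi-u$, $g$ and $\mathcal V$ are bounded by $\varsigma h$, $\varsigma/h$ and $\varsigma/h^2$. Also $|\mathcal B|\le C|z|\varsigma$. Therefore

$$
\Big|\int_{t_{j-1}}^{t_j}\mathcal V(U_t)\,dt\Big|+\Big(\sum_{i\text{ in block }j}|a_i|^2\Big)^{1/2}\le C\delta^{s/32}L\,\Xi_j .\tag{A.8}
$$

Draw the data from $P_0$ or from $P_1$, and then draw $U$ from the law defining $E^*$. The errors in the $O_i''$ are independent of this $U$. The true means of the $O''_i$ in one block have Euclidean norm $o(1)$. So (A.8) gives $|\mathcal H_j(z)|\le C\delta^{s/32}L\,\Xi_j(1+|\eta|)$, where $\eta$ is conditionally Gaussian with $E|\eta|^2\le1$. Cauchy's formula on the circle $|z|=2z_*$ then yields, for every $p$,

$$
\Big\|\sup_{|z|\le z_*}|e^{\mathcal H_j(z)}-1|\big/\Xi_j\Big\|_p\le C\delta^{s/32}L .\tag{A.9}
$$

Put $\chi_j=\sup_{|z|\le z_*}(E^*|e^{\mathcal H_j(z)}-1|^4)^{1/4}$. By Markov's inequality, $\max_j\chi_j\le1/8$ outside an exceptional event. Under both $P_0$ and $P_1$, the probability of this event is smaller than every power of $\delta$. Outside it, Lemma 6 and Cauchy's estimates give

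$$
\log\mathcal Z(z)=\sum_{r\ge1}c_rz^r,\qquad|c_r|\le4z_*^{-r}\sum_j\chi_j .\tag{A.10}
$$

The same holds when $\mathcal B$ is omitted from $\mathcal H$.

**Step 5: The case $\Theta>\delta^{-s/8}$.** We compare $P_1$ with $P_{-1}$. Omitting $\mathcal B$ changes $\log\mathcal Z(\pm1)$ by $O(\varsigma)=o(1)$, so we omit it in this step.

Call a function $u\mapsto\int e^{iyu}\hat\varphi(y)\,dy$ a *wave* if $\int|\hat\varphi|\le\delta^{-C}$ and $\hat\varphi$ is supported in $\{|h|y|-1|\le1/(2r_0)\}$. The function $\psi(u/h)$, its derivatives, and their products with fixed polynomials are waves.

Expand $1/\phi'$ as a geometric series. For $1\le r\le r_0$, the coefficient of $z^r$ in each of $\phi-u$, $f$, $g$ and $\mathcal V$ is then a finite sum of products of exactly $r$ waves.

The quantities $T$, $1/\Delta$ and $1/h$ are at most $\delta^{-C}$. With $P_1$-probability tending to one, $\max_i|O''_i|\le1/\delta$. On this event, the coefficient $\mathcal Z_r$ of $z^r$ in $\mathcal Z$ is an integral of

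$$
E^*\exp\Big(i\sum_{l=1}^ry_lU_{u_l}\Big)
$$

over times $u_l$ and wave frequencies $y_l$, against a complex measure of total variation at most $\delta^{-C}$. In particular, $|\mathcal Z_r|\le\delta^{-C}$.

If $r\le r_0$ is odd, the frequencies cannot cancel, and $|\sum_ly_l|\ge1/(2h)$. Lemma 5(ii) then gives $|\mathcal Z_r|\le\delta^{-C}e^{-cL}$. The constants in these bounds do not depend on $C_2$.

For odd $r$, the coefficient $c_r$ is a polynomial in $\mathcal Z_1,\dots,\mathcal Z_r$ in which every monomial has a factor of odd index. Since $L\ge C_2(s/8)\log(1/\delta)$, a large $C_2$ forces $c_r\to0$ for all odd $r\le r_0$. By (A.10), $\sum_{r>r_0}|c_r|\le CJz_*^{-r_0}\to0$.

It follows that $\mathcal Z(-1)/\mathcal Z(1)\to1$ in $P_1$-probability. The total variation distance equals $E_{P_1}(1-\mathcal Z(-1)/\mathcal Z(1))_+$, and so it tends to zero.

**Step 6: The case $1<\Theta\le\delta^{-s/8}$.** We compare $P_0$ with $P_1$, and all expectations are under $P_0$. For $1<j<J$,

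$$
\Xi_j\le(1+|\bar U_{t_j}|/\ell)^{-2}\Big(1+\sup_{t_{j-1}\le t\le t_j}|U_t-\bar U_{t_j}|/\ell\Big)^2 .
$$

The last factor has bounded moments by Lemma 5(i). By (A.9), we may enlarge the exceptional event so that $\chi_j\le(1+|\bar U_{t_j}|/\ell)^{-2}$ outside it for these $j$.

The variable $\bar U_{t_j}$ is normal with variance bounded away from zero. So the expectation of $\sum_j\chi_j$ outside the exceptional event is at most $CJ\ell$. By (A.10), that of $\sum_{r\ge3}|c_r|$ is at most

$$
CJ\ell z_*^{-3}\le C\Theta\varsigma\,\delta^{-3s/32}\le C\delta^{s/32}.
$$

The exceptional event is negligible, because $\log\mathcal Z(1)$, $\mathcal Z_1$ and $\mathcal Z_2$ have $L^4$ norms at most $\delta^{-C}$.

We have $c_1=\mathcal Z_1$ and $c_2=\mathcal Z_2-\mathcal Z_1^2/2$. Differentiating $E\mathcal Z(z)=1$ gives $E\mathcal Z_1=E\mathcal Z_2=0$. The Kullback–Leibler divergence is therefore

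$$
-E\log\mathcal Z(1)=\tfrac12E\mathcal Z_1^2+o(1).
$$

Let $\psi_1$ have a bounded Fourier transform supported in $\{1/2\le|y|\le2\}$, and put $\Upsilon_t=E^*\psi_1(U_t/h)$. The normal characteristic function gives

$$
|E\Upsilon_t\Upsilon_{t'}|\le C\iint_{1/2\le|y|,|y'|\le2}e^{-\mathcal Q/(2h^2)}\,dy\,dy',
$$

$$
\mathcal Q=y^2\operatorname{Var}^*U_t+y'^2\operatorname{Var}^*U_{t'}+\operatorname{Var}(y\bar U_t+y'\bar U_{t'}).
$$

Lemma 5(ii) gives $\mathcal Q\ge c\ell^2$. The variance decomposition and the Ornstein–Uhlenbeck covariance give

$$
\mathcal Q\ge\tfrac12\operatorname{Var}(yU_t+y'U_{t'})\ge c\big[(y+y')^2+|t-t'|\wedge1\big].
$$

Hence

$$
|E\Upsilon_t\Upsilon_{t'}|\le Che^{-cL}\exp\big(-c(|t-t'|\wedge1)/h^2\big).
$$

The derivatives in $z$ of $\mathcal V$, $\phi$ and $g$ at $z=0$ are functions of the form $\psi_1(u/h)$, multiplied by $\varsigma/h^2$, $\varsigma h$ and $\varsigma/h$. Under $P_0$ the $O''_i$ are i.i.d. standard normal and independent of $(O,B')$. Therefore

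$$
E\mathcal Z_1^2\le C\varsigma^2he^{-cL}\Big(\frac{Th^2}{h^4}+\frac{Th^2}\delta+\frac T{h^2}\Big)+o(1)\le C\Theta\sqrt L\,e^{-cL}+o(1).
$$

The constants $C,c$ do not depend on $C_2$. A large $C_2$ makes the right-hand side as small as we wish, and Pinsker's inequality completes the proof. ∎

**Lemma 4.** *Let $a_t$ be a vector-valued function on an interval, with $\int|a_t|^2dt\le1/16$. There are a random finite list of times $\mathcal T$ and a randomized rule with the following property. For every measurable function $p$ with values in $[0,1]$, the rule turns independent coins with success probabilities $p(t)$, $t\in\mathcal T$, into a vector with law $N(0,\mathrm{Id}+\int p(t)a_ta_t^\top dt)$. Neither $\mathcal T$ nor the rule depends on $p$. Moreover, $Ee^{c|\mathcal T|}\le C$ with absolute constants.*

*Proof.* Put $\Sigma=\int aa^\top$ and $\Sigma_p=\int p\,aa^\top$. The target density is proportional to

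$$
\exp\Big(-\frac{|y|^2}2+\frac12\sum_{j\ge1}(-1)^{j-1}y^\top\Sigma_p^jy\Big)=\exp\Big(-\frac{|y|^2}2+\int p(t_1)\cdots p(t_j)\,d\nu_y\Big).
$$

Here $\nu_y=\nu_y^+-\nu_y^-$ is a signed measure on finite tuples of times that does not depend on $p$. By the Cauchy–Schwarz inequality, its variation on $j$-tuples is at most $\frac1216^{1-j}y^\top\Sigma y$.

A trial first draws $y\sim N(0,(\mathrm{Id}-2\Sigma)^{-1})$. Given $y$, it draws independently two Poisson processes of tuples, with intensities $\nu_y^+$ and $\nu_y^-$, and a Poisson variable with mean $y^\top\Sigma y-\|\nu^+_y\|$. It tosses one coin at each time in each tuple. It accepts $y$ if the following three conditions hold:

- the Poisson variable is zero;
- every tuple of the first process shows only successes;
- every tuple of the second process shows at least one failure.

The acceptance probability is $\exp(-y^\top\Sigma y+\int p(t_1)\cdots p(t_j)\,d\nu_y)$. In independent trials, the first accepted $y$ therefore has the target law.

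Call a trial empty if both processes are empty and the Poisson variable is zero. An empty trial is accepted whatever $p$ is, and it has probability at least $Ee^{-2y^\top\Sigma y}\ge e^{-1/7}$. Let $\mathcal T$ list the times of all trials up to the first empty one.

The number $n_0$ of times in one trial satisfies

$$
Ee^{n_0}\le Ee^{2y^\top\Sigma y}\le\det(\mathrm{Id}-6\Sigma)^{-1/2}\le(5/8)^{-1/2}.
$$

So $E[e^{cn_0};\text{ not empty}]$ is bounded away from one for small $c$. Summing a geometric series gives the bound on $|\mathcal T|$. ∎

**Lemma 5.** *Under $E^*$, the process $U$ is Gaussian and Markov, with a covariance that depends only on $\mathcal T$. It has the following properties.*

*(i) $\operatorname{Var}^*U_t\le C\ell^2$.*

*(ii) $\operatorname{Var}^*\big(\sum_{l\le r}y_lU_{u_l}\big)\ge c\,\ell^2\big(\sum_ly_l\big)^2/r$ for all times $u_l$ and real numbers $y_l$.*

*(iii) For some integer constant $C_3$, the correlation of $U_t$ and $U_{t'}$ lies in $[0,1/2]$ whenever $|t-t'|\ge C_3\tau$.*

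*Proof.* Given $B'$, the process $U$ is a known function plus an Ornstein–Uhlenbeck process. Conditioning on $O$ preserves the Gaussian and Markov properties. The resulting Cameron–Martin form is

$$
Q(\varphi)=\frac1{1-\varrho^2}\int_0^T(\varphi'+\beta\varphi)^2+2\beta\varphi(0)^2+2\sum_{t\in\mathcal T}\varphi(t)^2 .
$$

Since $\varrho^2\le1/2$, expanding the square shows that $Q$ is a sum of nonnegative multiples of $\int\varphi'^2$, $\int\varphi^2$ and squared point values. A linear functional $\mathcal L(U)$ has variance $\sup_\varphi\mathcal L(\varphi)^2/Q(\varphi)$.

For (i), compare $\varphi(t)$ with its values at the $k$ nearest multiples of $\delta$. This gives $\varphi(t)^2\le C(k^{-1}+\tau)Q(\varphi)$.

For (ii), take $\varphi(t)=(1-\min_l|t-u_l|/\tau)_+$. Then $\varphi(u_l)=1$ and $Q(\varphi)\le Cr\ell^{-2}$.

For (iii), the regression coefficient $\varphi(u)=\operatorname{Cov}^*(U_u,U_t)/\operatorname{Var}^*U_t$ is the unique minimizer of $Q$ subject to $\varphi(t)=1$. By (ii), $Q(\varphi)\le Ck$. Replacing $\varphi$ by the running minimum of $|\varphi|$ away from $t$ does not increase $Q$. So $\varphi$ is nonnegative and decreases away from $t$. Counting the multiples of $\delta$ between $t$ and $t'$ gives $(C_3k-1)\varphi(t')^2\le Ck$. Hence $\varphi(t')\le1/2$ for large $C_3$. The squared correlation is the product of two such coefficients. ∎

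**Lemma 6.** *In the notation of Step 4, suppose $\chi_j\le1/8$ for all $j$. Then $\mathcal Z$ has an analytic logarithm on $\{|z|\le z_*\}$ that vanishes at zero and is bounded by $4\sum_j\chi_j$.*

*Proof.* All norms refer to $E^*$. We use the hypercontractive inequality of Nelson (1973) in the following form. If $(\eta_1,\eta_2)$ is a normal pair with correlation at most $1/2$ in modulus, then

$$
E|\varphi_1(\eta_1)\varphi_2(\eta_2)|\le\|\varphi_1(\eta_1)\|_{3/2}\,\|\varphi_2(\eta_2)\|_{3/2}.
$$

Applied to $|\varphi_i|^{4/3}$, it gives $\|\varphi_1\varphi_2\|_{4/3}\le\|\varphi_1\|_2\|\varphi_2\|_2$.

Define $\mathcal K_j(z)\varphi=E^*[e^{\mathcal H_j(z)}\varphi(U_{t_j})\mid U_{t_{j-1}}]$. By Lemma 5(iii) and Hölder's inequality, $\mathcal K_j(z)-\mathcal K_j(0)$ has $L^2$ operator norm at most $\chi_j$. The operator $\mathcal K_j(0)$ preserves constants and means, and it has norm at most $1/2$ on centered functions.

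Suppose that $\varphi$ is centered with $\|\varphi\|_2\le1$. Then $\mathcal K_j(z)(1+\varphi)$ has mean $1+\iota_j$, where $|\iota_j|\le2\chi_j\le1/4$. Its centered part has norm at most $3/4$. It therefore equals $(1+\iota_j)(1+\tilde\varphi)$, where $\tilde\varphi$ is centered and $\|\tilde\varphi\|_2\le1$.

By the Markov property, $\mathcal Z=E^*\mathcal K_1\cdots\mathcal K_J1$. Induction from $j=J$ down to $j=1$ gives $\mathcal Z(z)=\prod_j(1+\iota_j(z))$, with each $\iota_j$ analytic and $\iota_j(0)=0$. Summing the principal logarithms proves the lemma. ∎

### A.3. Proof of Theorem 2

Here $L=1$ and $\theta\asymp\sqrt\delta$. Since $\ell/h\to0$, the kernel $K_*$ tends to $K$ in the Schwartz space. Relation (A.6) still holds, because $Th^{2q+1}\to\infty$. All moments of $K$ of positive order vanish, so the limiting matrix in (A.6) is diagonal. Since $\theta^{s/2}=o(h^s)$, relation (A.5) gives the stated bias.

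By (A.1), the centered $Z_{j,t}$ contribute $O_P(\ell/\sqrt{Th})$. It remains to treat $\mathbb A\,w_0(\hat V_t)(Y_t-E_tY_t)$.

Up to a term of conditional norm $\lesssim1$, whose centered version is negligible in the same way, $Y_t$ is a finite sum of arrays

$$
\sum_{0\le y\le C\tau}a(y)\,\eta_{t+y},
$$

with deterministic coefficients $|a(y)|\le C$. In one array, $\eta_u=\delta^{-1/2}(\mathcal M_{u+\delta}-\mathcal M_u)$ and $\sum_ya(y)=\delta^{-1/2}$. This follows from $\sum_iip_i=\sum_ip_i'=1$. The other arrays occur only for $m=b$. In them, $\eta_u=\xi^d_u-E_u\xi^d_u$ and $\sum_ya(y)=0$. In every case $E_u\eta_u=0$, $\|\eta_u\|_u\lesssim1$, and $\eta_u$ is $\mathcal F_{u+R\delta}$-measurable.

Exchanging the sums, each array contributes

$$
\frac\delta T\sum_u\eta_u\sum_ya(y)\,w_0(\hat V_{u-y}).
$$

Replace $w_0(\hat V_{u-y})$ by $w_0(V_u)$. By the mean value theorem and the envelope argument of Lemma 3(ii), the mean squared error is at most $C(\delta/T)k^2\ell^2h^{-3}=o(1/(Th))$. The $O(k)$ incomplete terms at the ends have mean square at most $C\tau/(Th)^2$.

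After the replacement, the arrays with $\sum_ya(y)=0$ vanish. The remaining one equals $T^{-1}\sum_uK_h(V_u-x)(\mathcal M_{u+\delta}-\mathcal M_u)$. This differs from $T^{-1}\int_0^TK_h(V_t-x)\,d\mathcal M_t$ by $o_P((Th)^{-1/2})$, because $\sqrt\delta=o(h)$. ∎

### A.4. Proofs of Corollaries 1 and 2

The ratio of the second term of (1.1) to the first is $\Theta^{s/(2s+1)}(\log(e+\Theta))^{-s/2}$. It is bounded if and only if $\Theta$ is bounded. For $N=T$ this gives Corollary 1.

For fixed $T$ and $N=T/\ell^2$, we have $N\asymp\delta^{-1/2}$ and $\Theta\asymp\delta^{(2s-1)/4}$. Corollary 2 follows because $\delta\asymp n^{-1}$ without noise and $\delta\asymp n^{-1/2}$ with fixed noise. ∎
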